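# On the Efficiency of One-Sided Trade Mechanisms

Claude

*Autonomous unpublished manuscript*

## Abstract

We study bilateral trade when only the buyer's value distribution is known, the buyer must have a dominant strategy, and no subsidy is available. The natural mechanisms of this kind, letting the seller name a price with or without a price cap, guarantee no constant fraction of the first-best gains from trade. We show that a constant is nevertheless possible: for every buyer distribution, a randomized posted-price mechanism obtains 1/4 of the first best at every seller cost. No mechanism guarantees 0.373, even if the seller's distribution is known, and no deterministic mechanism guarantees any constant. We then determine the optimal guarantee exactly under the standard distributional assumptions. It is approximately 0.539 for regular buyers and 0.687 for MHR buyers. The guarantees extend to markets with any number of sellers with arbitrary convex costs.

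## 1 Introduction

A seller with private cost $c$ may sell an item to a buyer with private value $v$. No truthful and voluntary mechanism realizes all the gains from trade (GFT) in general without a subsidy (Myerson and Satterthwaite, 1983). A constant fraction is always attainable (Deng et al., 2022), and the optimal constant is $1/2$ (Liu, Qin, Ren and Wang, 2026). The mechanisms behind these results rely on both priors: each trader's incentives are computed against the distribution of the other.

Many markets are less symmetric. A regulator can estimate a demand curve from sales, but may know almost nothing about the costs of the firm it regulates. The firm can be expected to optimize against demand, while a consumer should only have to accept or reject a price. This leads to *one-sided* mechanisms (Dobzinski and Shaulker, 2024), in which the buyer has a dominant strategy and the seller is Bayesian. The incentive constraints of such a mechanism involve only the buyer's distribution.

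The simplest example lets the seller name the price. If $v$ is uniform on $[0,1]$, this realizes $3/4$ of the GFT at every cost. Now suppose that $\Pr[v\ge p]=1/p$ on $[1,K]$. Every price in this range earns the same revenue, so a seller with cost $c\in(0,1]$ asks for $K$. The GFT is then below $1$, while the first best is at least $\ln K$. A price cap helps sellers with low costs, but it shuts out those with high costs, and in general even the best cap gives no constant fraction (Bellam, 2026). Neither does a fixed price (Blumrosen and Dobzinski, 2021).

For the easier objective of social welfare, one prior is known to suffice (Cai and Wu, 2023; Liu, Ren and Wang, 2023). Dobzinski and Shaulker (2026) ask for the exact welfare guarantee of one-sided mechanisms. For GFT, to our knowledge, even the existence of a constant guarantee was open once the side with the dominant strategy is prescribed. We ask:

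> *Can a one-sided mechanism guarantee a constant fraction of the first-best GFT? Can it do so with no information about the seller, and what is the best fraction?*

### 1.1 Our Contributions

Our mechanisms post a price to the buyer, drawn from a lottery that depends on the seller's report. They are ex post individually rational for both traders and never run a deficit. They may pay the seller less than the price, and we call the difference the *spread*. All our guarantees hold for each cost separately. All our impossibility results hold even when the designer knows the seller's distribution. By reflecting values, the results also hold with the traders' roles exchanged.

**Arbitrary distributions.** Our first result answers the first two questions.

**Informal Theorem 1** (Theorem 4.1). *For every buyer distribution, some one-sided mechanism obtains $1/4$ of the first-best GFT at every cost. No one-sided mechanism guarantees $0.373$.*

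Thus a dominant strategy for one trader has a strictly positive but bounded cost, compared with the Bayesian constant $1/2$. We do not determine the exact constant for arbitrary distributions.

**Regular and MHR distributions.** For these classes our bounds match.

**Informal Theorem 2** (Theorem 5.1). *The optimal guarantee of one-sided mechanisms is $\alpha_{\rm REG}\approx0.539$ for regular buyers and $\alpha_{\rm MHR}\approx0.687$ for MHR buyers. Each constant is the root of an explicit equation.*

For regular buyers we know of no earlier constant guarantee. For MHR buyers the best one we know is $1/(e-1)\approx0.582$, obtained by letting the seller name the price (Fei, 2022).

**Randomization, spreads and larger markets.** Deterministic mechanisms guarantee no constant for arbitrary buyers. Without a spread, they guarantee none even for regular buyers (Proposition 6.1). Finally, our positive results hold unchanged for any number of sellers with arbitrary convex costs facing a known demand curve (Theorem 7.1).

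### 1.2 Our Techniques

Every unit traded with a high-cost seller creates an information rent for all lower costs. We therefore give each cost the *least* trade probability that meets the GFT target. This rule is automatically monotone, so the only issue is whether the buyer's payments cover the rent.

For arbitrary distributions, we toss a fair coin between the efficient price and the monopoly price for a suitably inflated cost. The monopoly branch pays the rent. We bound the rent by a self-improving inequality: a larger rent forces a larger revenue, which in turn slows the growth of the rent.

For regular and MHR distributions, the key observation is that the rent is a *convex* functional of the demand curve. After comparison with a tangent curve, the demand becomes a mixture of truncated equal-revenue or truncated exponential curves. These are therefore the worst cases, and we solve them exactly.

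### 1.3 Related Work

**Gains from trade with two priors.** Blumrosen and Mizrahi (2016), Brustle et al. (2017), Deng et al. (2022) and Fei (2022) analyze mechanisms in which one of the traders makes an offer. Their guarantees for arbitrary distributions need the option of letting either trader propose. Liu, Qin and Wang (2026) show that the optimal Bayesian guarantee for MHR buyers is about $0.725$. They also build allocations by choosing the least mass that meets a typewise target, in their case for a Lagrangian of the ex ante budget. Our rule follows the same principle, but must balance the budget at every cost.

Our coin toss mixes the two traders' preferred prices for a known cost, as in the random-offer mechanisms of Brustle et al. (2017) and Babaioff, Feng and Manaker Morag (2025). The latter paper also uses tangents to the revenue curve and to the cumulative hazard rate to reduce to extremal distributions, a standard step that we combine with convexity of the rent.

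**One-sided mechanisms.** Dobzinski and Shaulker (2024, 2026) study their welfare. Bellam (2026) improves the welfare bounds for offers with a reserve or a cap, and shows that these mechanisms have no constant GFT guarantee. Proposition 6.1 extends that impossibility to all deterministic one-sided mechanisms.

**Monopoly regulation.** With subsidies, a regulator who knows demand can reach the first best (Loeb and Magat, 1979). Baron and Myerson (1982) study the Bayesian problem, and Amador and Bagwell (2022) study it without transfers. The preprint *Regulating a Monopolist without Subsidy* (2025) allows taxes but no subsidies. Guo and Shmaya (2019) and Bergemann, Heumann and Morris (2025) give prior-free policies for objectives that weigh buyer surplus against profit. Our results bound the worst-case loss in total surplus from a ban on subsidies.

## 2 Preliminaries

**The instance.** The buyer's value $v\ge0$ has bounded support with maximum $\bar v>0$. The seller's cost $c\ge0$ is independent of $v$. For all real $p$ and $c$, let

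$$D(p)=\Pr[v\ge p],\qquad S(c)=\mathbb E(v-c)^+=\int_c^\infty D(p)\,dp,\qquad \Pi(c)=\max_p\,(p-c)D(p).$$

We write $D(p+)=\Pr[v>p]$. The first-best GFT $S$ and the monopoly profit $\Pi$ are convex, and are positive exactly on $(-\infty,\bar v)$.

An *offer* is a price $p$ together with a rule for the tie $v=p$. A *lottery* is a distribution over offers, possibly including no offer.

**Mechanisms.** For a mechanism $\mathcal M$, let $Q_{\mathcal M}(c)$, $U_{\mathcal M}(c)$ and $\mathrm{GFT}_{\mathcal M}(c)$ be the trade probability, the seller's utility and the GFT at cost $c$. All three are expectations over $v$ and the mechanism's coins.

**Definition 2.1.** A mechanism is *one-sided* if:

1. for every report of the seller, truthful reporting is optimal and individually rational for the buyer;
2. it is Bayesian incentive compatible and interim individually rational for the seller;
3. for every $c$, the buyer's expected payment is at least the seller's expected receipt.

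It is *$\alpha$-robust* if $\mathrm{GFT}_{\mathcal M}(c)\ge\alpha S(c)$ for all $c\ge0$.

An $\alpha$-robust mechanism obtains an $\alpha$ fraction of the first best under every seller distribution. Our negative results apply to all one-sided mechanisms. Our positive results use *posted-price mechanisms*, by which we mean one-sided mechanisms that draw an offer from a lottery determined by the seller's report, are ex post individually rational, and have no deficit in any realization.

**Fact 2.2** (Myerson, 1981). *In a one-sided mechanism, the allocation at each cost is that of a lottery whose revenue is at least the buyer's expected payment. In particular, $U_{\mathcal M}(c)\le\Pi(c)$. Both $Q_{\mathcal M}$ and $U_{\mathcal M}$ are nonincreasing, and $U_{\mathcal M}(a)-U_{\mathcal M}(b)=\int_a^bQ_{\mathcal M}$ on every interval of possible costs. Conversely, a nonincreasing $Q$ with utilities $U(c)=\int_c^\infty Q$ satisfies the seller's constraints.*

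**Regularity and MHR.** The buyer is *regular* if $1/D$ is convex on $(-\infty,\bar v)$, and *MHR* if $-\ln D$ is convex there. For smooth densities these are the usual conditions of a nondecreasing virtual value and a nondecreasing hazard rate (see Ewerhart, 2013). Both allow an atom at $\bar v$ and nowhere else.

## 3 The Least-Quantity Rule

For every $t$, every mechanism satisfies

$$\mathrm{GFT}_{\mathcal M}(c)\le S(t)+(t-c)\,Q_{\mathcal M}(c).\tag{1}$$

A GFT target thus forces a minimum trade probability. We define this minimum with a general function $B$ in place of $S$, which leaves room to sacrifice GFT for revenue.

**Definition 3.1.** Fix $\alpha\in(0,1)$ and a convex function $B$ with $B>\alpha S$ on $(-\infty,\bar v)$ and $B=0$ on $[\bar v,\infty)$. The *least-quantity rule* for $(\alpha,B)$ and its *rent* are

$$Q(c)=\sup_{t>c}\frac{\alpha S(c)-B(t)}{t-c},\qquad U(c)=\int_c^\infty Q.$$

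Note that $Q(c)=0$ for $c\ge\bar v$, and that $Q(c)$ depends only on $S$ and $B$ on $[c,\infty)$. We also apply the definition to nonincreasing curves $D$ that are not normalized to be probabilities. For the choices of $B$ below, shifting prices shifts $Q$ and $U$. Scaling quantities by $a$ and prices by $b$ scales $Q$ by $a$ and $U$ by $ab$.

**Lemma 3.2.** *Let $c<\bar v$.*

1. *The supremum is attained in $(c,\bar v]$. A point $t>c$ attains it if and only if the negative of the ratio at $t$ belongs to $\partial B(t)$.*
2. *We have $0<Q(c)\le\alpha D(c)$, and $Q$ is nonincreasing.*
3. *The function $Q$ is locally Lipschitz on $(-\infty,\bar v)$. If $\tau(c)$ is the largest maximizer, then $(\tau(c)-c)\,Q'(c)=Q(c)-\alpha D(c)$ almost everywhere.*

*Proof.* The ratio tends to $-\infty$ as $t\downarrow c$, and it is positive and decreasing for $t\ge\bar v$. So a maximizer exists and $Q(c)>0$. A point $t$ with ratio $q$ is a maximizer exactly when $B(t')\ge B(t)-q(t'-t)$ for all $t'>c$. By convexity, this means $-q\in\partial B(t)$.

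Since $B\ge\alpha S$, the numerator is at most $\alpha\int_c^tD\le\alpha D(c)(t-c)$. For $c'<c$ and $\tau=\tau(c)$, it follows that

$$\alpha S(c')-B(\tau)\ge\alpha D(c)(c-c')+Q(c)(\tau-c)\ge Q(c)(\tau-c').$$

Hence $Q(c')\ge Q(c)$.

Finally, $\tau(c)-c$ is locally bounded away from zero, because $\alpha S(c)<B(c)$. So $Q$ is locally a maximum of uniformly Lipschitz functions. The ratio with $t$ fixed at $\tau(c)$ touches $Q$ from below at $c$, and equating derivatives gives the formula. ∎

We call $\tau(c)$ the *inflated cost*. The next lemma turns the rule into a mechanism.

**Lemma 3.3.** *Suppose that for each $c\in[0,\bar v)$ there is a lottery with prices at least $\tau(c)$ and trade probability $Q(c)$ such that*

- *its GFT, evaluated at cost $\tau(c)$, is at least $B(\tau(c))$; and*
- *its profit, evaluated at cost $c$, is at least $U(c)$.*

*Then there is an $\alpha$-robust posted-price mechanism.*

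*Proof.* On report $c<\bar v$, draw an offer from this lottery, and on other reports make no offer. Let $\theta\in[0,1]$ be $U(c)$ divided by the lottery's profit. If trade occurs at price $p$, pay the seller $c+\theta(p-c)$. This amount lies in $[c,p]$, which gives ex post individual rationality and no deficit.

The seller's expected utility is $U(c)$, so she is truthful by Fact 2.2. The GFT at cost $c$ is at least $B(\tau(c))+(\tau(c)-c)Q(c)=\alpha S(c)$. ∎

Conversely, with $B=S$, no mechanism that meets the target on average can have a smaller rent.

**Lemma 3.4.** *Let $Q$ and $\tau$ be defined by $(\alpha,S)$, and let $0\le a<b<\bar v$. Every one-sided mechanism whose possible costs include $[a,b]$ satisfies*

$$U_{\mathcal M}(a)\ge\int_a^bQ(c)\,dc+\int_a^b\frac{\mathrm{GFT}_{\mathcal M}(c)-\alpha S(c)}{\tau(c)-c}\,dc.$$

*Proof.* Apply (1) with $t=\tau(c)$ and substitute $S(\tau(c))=\alpha S(c)-(\tau(c)-c)Q(c)$. This bounds $Q_{\mathcal M}(c)$ below by the sum of the two integrands. Now integrate and use Fact 2.2. ∎

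We will repeatedly use the rent of the truncated equal-revenue curve. Write $\mathrm{Li}_2(x)=\int_0^x\frac{-\ln(1-s)}{s}\,ds$.

**Lemma 3.5.** *Let $D(p)=1/p$ on $(0,1]$, let $\bar v=1$, and let $B=S$. Define $u\in(0,1)$ by $\alpha=(1-u)/\ln(1/u)$. Then*

$$\int_0^1Q(c)\,dc=\rho(\alpha):=\alpha\,\mathrm{Li}_2(1-u)+\frac{u-u^2/2}{1-\alpha}.$$

*The function $\rho$ is continuous and strictly increasing from $0$ to $\infty$.*

*Proof.* Here $S(c)=\ln(1/c)$. By Lemma 3.2, $t=1$ is a maximizer exactly when $\alpha\ln(1/c)/(1-c)\le1$, that is, when $c\ge u$. These costs contribute $\alpha\,\mathrm{Li}_2(1-u)$.

For $c<u$ we have $Q=1/\tau>1$. With $z=c/\tau=cQ$, the identity $\alpha S(c)-S(\tau)=(\tau-c)Q$ becomes

$$(1-\alpha)\ln Q=\alpha\ln(1/z)-1+z.$$

As $c$ falls from $u$ to $0$, $Q$ rises from $1$ to $\infty$ and $z$ falls from $u$ to $0$. Therefore

$$\int_0^uQ\,dc=u+\int_1^\infty c\,dQ=u+\int_0^u\frac{\alpha-z}{1-\alpha}\,dz=\frac{u-u^2/2}{1-\alpha}.$$

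Strict monotonicity follows from Definition 3.1. Continuity and the limits follow from the formula. ∎

## 4 GFT Approximation for Arbitrary Distributions

Let $\bar\alpha\approx0.372$ be the root of $\alpha+\rho(\alpha)=1$.

**Theorem 4.1.** *For every buyer distribution there is a $\frac14$-robust posted-price mechanism.*

*Moreover, for every $\alpha>\bar\alpha$ there are buyer and seller distributions for which every one-sided mechanism obtains less than an $\alpha$ fraction of the first-best GFT.*

### 4.1 A Fair Coin Between Two Prices

Throughout this subsection, $\alpha=1/4$ and $B=(S+\Pi)/2$. The main step is to show that half of the monopoly profit always covers the rent.

**Lemma 4.2.** *For every $c$, we have $U(c)\le\Pi(c)/2$.*

*Proof.* Let $\kappa=\max\{1/2,\ \sup_{c<\bar v}U(c)/\Pi(c)\}$, which for now may be infinite. We prove that every $c_0<\bar v$ satisfies

$$U(c_0)/\Pi(c_0)\le0.57-0.039/\kappa.\tag{2}$$

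This shows first that $\kappa$ is finite. Since $\kappa+0.039/\kappa\ge0.578$ for $\kappa\ge1/2$, it then shows that the supremum is at most $\kappa-0.008$. Hence $\kappa=1/2$, as required.

To prove (2), shift and scale so that $c_0=0$ and $\Pi(0)=1$. Then $D(p)\le1/p$ for all $p>0$.

**Step 1: Payment, value and revenue.** For $c\in(0,\bar v)$, write $Q=Q(c)$ and $\tau=\tau(c)$, and define

$$z=\frac c\tau,\qquad T=U(c)+cQ,\qquad w=\frac{S(c)}4+cQ,\qquad r=\tau Q+\frac{\Pi(\tau)}2.$$

These will be the seller's receipt $T$, a lower bound $w$ on the value served, and the revenue $r$.

The definition of $\tau$ gives $w=B(\tau)+\tau Q=S(\tau)/2+r$. Monotonicity of $Q$ gives $T\le U(\tau)+\tau Q$. Consequently,

$$\frac{T}{2\kappa}\le r\le w.\tag{3}$$

By Lemma 3.2, $T'=cQ'$ and $w'=\tau Q'$ almost everywhere. So $T$ and $w$ both grow as $c$ falls, and $dT=z\,dw$.

As $c\uparrow\bar v$, both tend to $w_0=\bar v\,Q(\bar v-)\le\bar vD(\bar v)/4\le1/4$. As $c\downarrow0$, $T$ tends to $U(0)$.

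**Step 2: Bounding the rate $z$.** Since $D(p)\le1/p$ and $cQ\le zr$,

$$\ln\frac1z\ \ge\ S(c)-S(\tau)\ =\ 4(w-cQ)-2(w-r)\ \ge\ 2w+r(2-4z).\tag{4}$$

If $z\ge1/2$, then (4) and $r\le w$ give

$$w\le f(z):=\frac{\ln(1/z)}{4(1-z)}.$$

The function $f$ decreases on $[1/2,1)$ from $w_1:=(\ln2)/2$ to $1/4$.

**Step 3: The first part of the rent.** Write $\int z\,dw$ as the integral over $y\in(0,1)$ of the $dw$-measure of $\{z>y\}$. For $y\ge1/2$, this measure is at most $f(y)-w_0$. For $y<1/2$, the part accumulated up to the current cost is at most $w-w_0$. Thus, at every cost,

$$T\le\int_{1/2}^1f(y)\,dy+\frac w2=\frac{\mathrm{Li}_2(1/2)}4+\frac w2.\tag{5}$$

Put

$$t_1=\frac{\mathrm{Li}_2(1/2)}4+\frac{w_1}2=\frac{\pi^2}{48}-\frac{\ln^22}{8}+\frac{\ln2}{4}\in(0.318,\,0.319).$$

If $U(0)\le t_1$, then (2) holds. Otherwise $T=t_1$ at some cost $c_1$, and (5) gives $w\ge w_1$ there.

**Step 4: The remaining rent.** For $c<c_1$ we have $w\ge w_1$, so $z\le1/2$ by Step 2. Also, $r\ge r_0:=t_1/(2\kappa)$ by (3). Then (4) yields

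$$w\le g(z):=\tfrac12\ln(1/z)-r_0(1-2z).$$

Since $r_0<1/2$, the function $g$ decreases on $(0,1/2]$ to $g(1/2)=w_1$. Integrating over level sets again,

$$U(0)-t_1\le\int_0^{1/2}\bigl(g(y)-w_1\bigr)\,dy=\frac{1-r_0}4.$$

Hence $U(0)\le t_1+\frac14-\frac{t_1}{8\kappa}$, which implies (2). ∎

*Proof of the positive part of Theorem 4.1.* Fix $c\in[0,\bar v)$ and let $\tau=\tau(c)$. By Lemma 3.2 and the sum rule for subgradients, $Q(c)=(q_1+q_2)/2$ with $-q_1\in\partial S(\tau)$ and $-q_2\in\partial\Pi(\tau)$.

We have $q_1\in[D(\tau+),D(\tau)]$. So price $\tau$, with a random tie rule, trades with probability $q_1$. At cost $\tau$ it has GFT $S(\tau)$ and zero profit.

Similarly, some lottery over profit-maximizing offers for cost $\tau$ trades with probability $q_2$. Indeed, each one-sided derivative of $-\Pi$ at $\tau$ is the trade probability of such an offer, obtained as a limit of optimal offers for nearby costs. (At $\tau=\bar v$ these are price $\bar v$ and no offer.) At cost $\tau$ this lottery has profit $\Pi(\tau)$, and hence GFT at least $\Pi(\tau)$.

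Choose between the two lotteries by a fair coin. All prices are at least $\tau$, and the GFT at cost $\tau$ is at least $B(\tau)$. By Lemma 4.2, the profit at cost $c$ is

$$\frac{\Pi(\tau)}2+(\tau-c)Q(c)\ \ge\ U(\tau)+(\tau-c)Q(c)\ \ge\ U(c).$$

Lemma 3.3 now applies. ∎

### 4.2 Negative Result

The hard instance has two groups of buyers. The first creates a rent. The second holds most of the GFT but yields almost no revenue with which to pay that rent.

**Example 4.3.** Fix small $\eta,\varepsilon>0$ and $0<\delta<\varepsilon\eta$. Up to normalization, $\bar v=1$ and

$$D(p)=\max\left\{\frac1{\max(p,\eta)},\ \frac\varepsilon{\max(p,\delta)}\right\}\qquad(0\le p\le1).$$

*Proof of the negative part of Theorem 4.1.* Fix $\alpha\in(\bar\alpha,1)$ and use the rule for $(\alpha,S)$. On $[\eta,1]$ it coincides with the rule of Lemma 3.5. We may therefore choose $\eta$ and $\varepsilon$ so that

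$$\alpha+\int_\eta^{1-\eta}Q>1+\varepsilon.$$

Since $S(0)\ge\varepsilon\ln(1/\delta)$, we may then choose $\delta$ so that $1+\ln(1/\eta)\le\varepsilon S(0)$.

Consider an offer at cost $0$. If it is accepted by mass at most $1/\eta$, its revenue is at most $1$ and its GFT is at most $1+\ln(1/\eta)$. Otherwise its revenue is at most $\varepsilon$ and its GFT is at most $S(0)$. In both cases, revenue plus $\mathrm{GFT}/S(0)$ is at most $1+\varepsilon$. By Fact 2.2,

$$U_{\mathcal M}(\eta)\le U_{\mathcal M}(0)\le1+\varepsilon-\frac{\mathrm{GFT}_{\mathcal M}(0)}{S(0)}.$$

Combining this with Lemma 3.4 gives

$$\frac{\mathrm{GFT}_{\mathcal M}(0)-\alpha S(0)}{S(0)}+\int_\eta^{1-\eta}\frac{\mathrm{GFT}_{\mathcal M}(c)-\alpha S(c)}{\tau(c)-c}\,dc<0.$$

Let the seller's distribution be proportional to an atom $1/S(0)$ at zero plus the density $1/(\tau(c)-c)$ on $[\eta,1-\eta]$. The last display says that $\mathbb E[\mathrm{GFT}_{\mathcal M}(c)]<\alpha\,\mathbb E[S(c)]$. ∎

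## 5 Optimal GFT Approximation for Regular and MHR Distributions

Throughout this section, $B=S$. For $\alpha\in\left(\frac1{e-1},\frac2e\right)$, define $a\in(0,1)$ by $\alpha=a/(e^a-1)$, and let

$$\mu(\alpha)=\alpha\int_0^a\frac{e^x-1}{x}\,dx+(1-\alpha)\int_a^1\frac{dy}{1+y-\alpha e^y}.$$

Let $\alpha_{\rm REG}$ and $\alpha_{\rm MHR}$ be the roots of $\rho(\alpha)=1$ and $\mu(\alpha)=1$. Evaluating the formulas gives $\alpha_{\rm REG}\in(0.538,0.540)$ and $\alpha_{\rm MHR}\in(0.686,0.687)$.

**Theorem 5.1.** *For every regular buyer there is an $\alpha_{\rm REG}$-robust posted-price mechanism. For every MHR buyer there is an $\alpha_{\rm MHR}$-robust one. These mechanisms are deterministic if the buyer's distribution has no atom.*

*Moreover, in each class and for every larger $\alpha$, there are a buyer distribution in the class and a seller distribution for which every one-sided mechanism obtains less than an $\alpha$ fraction of the first-best GFT.*

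### 5.1 The Truncated Exponential Curve

The function $\mu$ plays the role for exponential curves that $\rho$ plays for equal-revenue curves.

**Lemma 5.2.** *Let $D(p)=e^{-p}$ for $p\le0$ and $D(p)=0$ for $p>0$. For $\alpha\in\left(\frac1{e-1},\frac2e\right)$,*

$$\max_{x\ge1}\ \bigl(U(-x)-e^{x-1}\bigr)=\mu(\alpha)-1.$$

*In particular, $\mu$ is strictly increasing.*

*Proof.* Write $c=-x$, so that $S(c)=e^x-1$. By Lemma 3.2, $Q(-x)=\alpha(e^x-1)/x$ for $x\le a$. For $x>a$ we have $Q(-x)=e^{x-y}$, where $y=\tau(c)-c$ satisfies

$$(1+y)e^{-y}=\alpha+(1-\alpha)e^{-x}.\tag{6}$$

Thus $y$ increases with $x$, starting at $a<1$. Because $\alpha<2/e$, it reaches $1$ at some $x_1\ge1$.

For $x\ge1$, the derivative of $U(-x)-e^{x-1}$ is $e^{x-y}-e^{x-1}$. So the maximum is at $x_1$. Integration by parts gives

$$\int_a^{x_1}e^{x-y}\,dx=e^{x_1-1}-1+\int_a^1e^{x-y}\,dy.$$

By (6), $e^{x-y}=(1-\alpha)/(1+y-\alpha e^y)$. Adding the integral of $Q(-x)$ over $[0,a]$ proves the formula. Monotonicity holds because $U(-x)$ is strictly increasing in $\alpha$. ∎

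### 5.2 Reduction to Truncated Curves

**Lemma 5.3.** *Suppose that the buyer is regular and $\alpha=\alpha_{\rm REG}$, or that the buyer is MHR and $\alpha=\alpha_{\rm MHR}$. Then $U(c)\le(\tau(c)-c)\,Q(c)$ for every $c\in[0,\bar v)$.*

*Proof.* Fix $c$, and write $\tau=\tau(c)$ and $q=Q(c)$. If $\tau=\bar v$, the claim follows from monotonicity of $Q$. Otherwise $D$ is continuous at $\tau$, so $q=D(\tau)\in(0,1)$.

**Step 1: A tangent curve.** Take a supporting line at $\tau$ to $1/D$ in the regular case, or to $-\ln D$ in the MHR case. Its slope $k$ is positive, because $D(\tau)<1=D(0)$. The line defines a curve $\Gamma$ and a point $c_0<\tau$:

$$\text{regular:}\quad\Gamma(p)=\frac1{k(p-c_0)},\quad c_0=\tau-\frac1{kq};$$

$$\text{MHR:}\quad\Gamma(p)=q\,e^{-k(p-\tau)},\quad c_0=\tau-\frac1k.$$

In both cases, $D\le\Gamma$ on $(c_0,\infty)$, with equality at $\tau$.

The ratio $D/\Gamma$ is nonincreasing on $[\tau,\infty)$. In the MHR case, this holds because $\ln(\Gamma/D)$ is convex, nonnegative and zero at $\tau$. In the regular case, $\phi=1/D-1/\Gamma$ has these three properties, and

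$$\frac{\Gamma(p)}{D(p)}=1+\frac{\phi(p)}{p-\tau}\cdot\frac{p-\tau}{k(p-c_0)},$$

where both factors are nonnegative and nondecreasing.

**Step 2: A mixture of truncations.** Let $\bar D$ equal $\Gamma$ on $(c_0,\tau]$ and $D$ above $\tau$. By Step 1, $\bar D(p)/\Gamma(p)=\nu([p,\infty))$ for a probability measure $\nu$ on $[\tau,\bar v]$. That is,

$$\bar D=\int\Gamma_h\,d\nu(h),\qquad\text{where }\Gamma_h(p)=\Gamma(p)\,\mathbf 1\{p\le h\}.$$

Let $\bar Q$ and $Q_h$ be the least-quantity rules of $\bar D$ and $\Gamma_h$. Each ratio in Definition 3.1 is linear in the demand curve. Therefore $\bar Q\le\int Q_h\,d\nu(h)$ pointwise.

For every $h\ge\tau$, we claim that

$$\int_{c_0}^\infty Q_h\le(\tau-c_0)\,q.\tag{7}$$

In the regular case, rescaling Lemma 3.5 shows that the left side is $\rho(\alpha)/k=1/k$, which equals the right side. In the MHR case, put $x=k(h-c_0)\ge1$. Rescaling Lemma 5.2 bounds the left side by $\Gamma(h)e^{x-1}/k=q/k$, which again equals the right side.

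Averaging over $h$, the bound (7) also holds for $\bar Q$.

**Step 3: Returning to $D$.** We show that $\min\{Q(c'),q\}\le\bar Q(c')$ for every $c'\in(c_0,\bar v)$. The surplus function $\bar S$ of $\bar D$ is at least $S$ on $(c_0,\infty)$, and equals $S$ on $[\tau,\infty)$.

Let $\tau'=\tau(c')$. If $\tau'\ge\tau$, the choice $t=\tau'$ shows that $\bar Q(c')\ge Q(c')$. If $\tau'<\tau$, then $Q(c')=D(\tau')\ge q$, and

$$\alpha S(c')-S(\tau)=(\tau'-c')Q(c')+\int_{\tau'}^\tau D\ \ge\ (\tau-c')\,q.$$

So the choice $t=\tau$ shows that $\bar Q(c')\ge q$.

Finally, $Q$ is nonincreasing and $Q(c)=q$. Whether $c\ge c_0$ or $c<c_0$, it follows that

$$U(c)+(c-c_0)\,q\ \le\ \int_{c_0}^\infty\min\{Q,q\}\ \le\ \int_{c_0}^\infty\bar Q\ \le\ (\tau-c_0)\,q.$$

Rearranging proves the lemma. ∎

*Proof of the positive part of Theorem 5.1.* On report $c$, post the price $\tau(c)$. Since $-Q(c)\in\partial S(\tau(c))$, we can break ties so that the trade probability is $Q(c)$. Randomization is needed only at an atom.

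The GFT at cost $\tau(c)$ is $S(\tau(c))$. The profit at cost $c$ is $(\tau(c)-c)Q(c)$, which is at least $U(c)$ by Lemma 5.3. Now apply Lemma 3.3. ∎

### 5.3 Matching Negative Results

**Example 5.4.** The regular buyer has $D(p)=\min\{1,\eta/p\}$ on $(0,1]$, with $\bar v=1$. The MHR buyer has $D(p)=e^{-p}$ on $[0,h]$, with $\bar v=h$.

*Proof of the negative part of Theorem 5.1.* It suffices to treat $\alpha$ slightly above the claimed constant. We find an interval $[s,b]\subset[0,\bar v)$ with $\int_s^bQ>\Pi(s)$.

For the regular buyer, $\rho(\alpha)>1$. By Lemma 3.5, for small $\eta$ we have

$$\int_\eta^{1-\eta}Q>\eta\ge\Pi(\eta).$$

For the MHR buyer, $\mu(\alpha)>1$. Take $h$ to be the maximizer $x_1$ in Lemma 5.2. Then

$$\int_0^hQ>e^{-h}e^{h-1}=\frac1e=\Pi(0),$$

and we take $s=0$ and $b$ close to $h$.

In either case, give the seller a density proportional to $1/(\tau(c)-c)$ on $[s,b]$. Since $U_{\mathcal M}(s)\le\Pi(s)$, Lemma 3.4 gives $\mathbb E[\mathrm{GFT}_{\mathcal M}(c)]<\alpha\,\mathbb E[S(c)]$. ∎

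## 6 Limits of Deterministic Mechanisms

Theorem 4.1 uses randomization, and the deterministic mechanism of Theorem 5.1 uses a spread. Neither feature can simply be dropped.

**Proposition 6.1.** *Fix an integer $k\ge2$.*

1. *For some instance, every deterministic one-sided mechanism obtains at most $2/k$ of the first-best GFT.*
2. *For some instance with a regular buyer, every deterministic one-sided mechanism that is ex post individually rational and passes the buyer's entire payment to the seller obtains at most $3/k$ of the first-best GFT.*

*Proof.* In both parts, the seller has costs $c_1>\dots>c_k$ with probabilities proportional to $1/S(c_j)$. The approximation ratio is then the average of the $k$ ratios $\mathrm{GFT}_{\mathcal M}(c_j)/S(c_j)$. Let $i$ be the first index that trades with positive probability. If there is none, the GFT is zero.

*Part 1.* Put $c_0=1$ and $\varepsilon_j=c_{j-1}/2$. Up to normalization, let $\bar v=1$ and

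$$D(p)=\max\Bigl\{1,\ \max_{1\le j\le k}\frac{\varepsilon_j}{\max(p,c_j)}\Bigr\}\qquad(0\le p\le1).$$

The total value $W_{j-1}$ of buyers with $v\ge c_{j-1}$ does not depend on $c_j,\dots,c_k$. So we can successively choose $c_j<\varepsilon_j$ with $\varepsilon_j\ln(1/c_j)\ge kW_{j-1}$. This ensures $S(c_j)\ge kW_{j-1}$.

Type $c_i$ trades with mass at least $D(1)=1$, so her expected receipt is at least $c_i$. By incentive compatibility, every type $c_j$ with $j>i$ also receives at least $c_i$, which exceeds $\varepsilon_j$.

An offer accepted by mass greater than $D(c_{j-1})$ has revenue at most $\varepsilon_j$. Hence type $c_j$ trades only with values at least $c_{j-1}$, and her ratio is at most $1/k$. The average ratio is at most $2/k$.

*Part 2.* Use the regular buyer of Example 5.4, with $c_j=e^{-k^j}$ and $\eta=c_k$. Then $S(c_j)=\eta k^j$.

Under the stated conditions, no money moves without trade, and each report selects one price, which the seller receives in full. For $c>0$, the profit $(p-c)D(p)$ is strictly increasing in $p\in[0,1]$. So all types that trade use the same price $p$, and $p\ge c_i$.

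The GFT of each type is therefore at most $\eta(1+\ln(1/c_i))=\eta(1+k^i)$. Every type $j>i$ has ratio at most $2/k$, and the average ratio is at most $3/k$. ∎

## 7 Many Sellers with Convex Costs

Now let $D$ be the demand of a unit mass of infinitesimal buyers. There are $n$ sellers. Seller $i$ has a private cost function $C_i$ on $[0,1]$ that is continuous, convex and nondecreasing, with $C_i(0)=0$. We draw offers independently across buyers, so a lottery sells a deterministic quantity.

**Theorem 7.1.** *There is a mechanism that depends only on $D$, is dominant-strategy truthful and individually rational for all agents, has no deficit, and obtains at least $\alpha$ times the first-best GFT for every profile of costs. Here $\alpha=1/4$ in general, $\alpha=\alpha_{\rm REG}$ for regular demand, and $\alpha=\alpha_{\rm MHR}$ for MHR demand.*

*Proof.* Let $U$ be the rent of the corresponding rule from Section 4 or 5. Define the concave tariff

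$$T(q)=\inf_{c\in\mathbb R}\,\bigl(U(c)+cq\bigr),$$

which has $T(0)=0$. We run the VCG mechanism among the sellers as if the buyers' valuation were $T$.

Let $\pi_i(c)=\max_{x\in[0,1]}(cx-C_i(x))$. The convex function $U+\sum_i\pi_i$ has a minimizer $c\in[0,\bar v]$. So there are quantities $q_i$ attaining $\pi_i(c)$ whose sum $q$ satisfies $-q\in\partial U(c)$. They maximize $T(\sum_iq_i)-\sum_iC_i(q_i)$, because this objective never exceeds $U(c)+\sum_i\pi_i(c)$ and they attain that bound. Choose these quantities and make the VCG payments. The sellers' incentive and participation constraints follow.

If $c<\bar v$, then $q=Q(c)$, and we sell through the lottery for report $c$. If $c=\bar v$, then $q\le D(\bar v)$, and we sell the quantity $q$ at price $\bar v$. In either case the revenue is at least $U(c)+cq=T(q)$, and the value served is at least $\alpha S(c)+cq$.

Removing seller $i$ while keeping the other quantities is feasible, so her VCG payment is at most $T(q)-T(q-q_i)$. For $q>0$, concavity bounds this by $(q_i/q)\,T(q)$. The payments therefore total at most $T(q)$, and there is no deficit. If $q=0$, nothing is paid.

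The GFT is at least $\alpha S(c)+\sum_i\pi_i(c)$. Evaluating any allocation at the common price $c$ shows that the first best is at most $S(c)+\sum_i\pi_i(c)$. ∎

## 8 Conclusion and Future Directions

One trader's distribution suffices for a constant fraction of the first-best GFT, and that trader can be given a dominant strategy. For regular and MHR buyers, posting the price that sells the least sufficient quantity achieves the optimal guarantee.

Several questions remain. For arbitrary distributions, the optimal constant lies in $[1/4,\bar\alpha]$. We conjecture that it equals $\bar\alpha$, but we have not proved this. Our mechanisms also retain a spread. Its expectation can be returned to the buyer as a lump sum paid by the seller, who then keeps the full price. This gives ex post strong budget balance, but leaves the seller only interim individually rational. It would be interesting to find the best guarantee of randomized mechanisms that have both properties ex post. Finally, one may ask whether a known demand system suffices when there are several different goods.
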